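\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\sF}{{\mathcal{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}


\title{Volume functions and balanced realizations of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every combinatorial type of convex polyhedron is realized by a
homogeneous solid with a nondegenerate equilibrium on each of its faces,
edges, and vertices. This answers a question of Domokos, Kov\'acs, L\'angi,
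Reg\H{o}s, and Varga. To a polyhedron whose edges touch the unit sphere we
attach a function in the unit ball that transforms by composition under
automorphisms of the ball, and whose gradient records the center of mass.
Moving a critical point of its restriction to a small horosphere to the origin
balances the polyhedron. We also settle L\'angi's problem of whether the
center of mass can always be placed exactly at the center of the sphere. It
cannot for a pyramid over a polygon with four or more sides, and it can for
every simple polyhedron.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $P \subset \R^3$ be a convex polyhedron, regarded as a homogeneous solid,
and let $c(P)$ be its center of mass. A point $q \in \partial P$ is an
\emph{equilibrium} with respect to an interior point $o$ if the plane through
$q$ perpendicular to $q-o$ supports $P$. The equilibrium is
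\emph{nondegenerate} if $q$ lies in the relative interior of the intersection
of this plane with $P$. We say $P$ is \emph{balanced with respect to $o$} if
every face, edge, and vertex contains a nondegenerate equilibrium in its
relative interior, and we say $P$ is \emph{balanced} if this holds for
$o=c(P)$. The regular polyhedra are balanced. At the other extreme, Conway
and Guy~\cite{ConwayGuy} found a polyhedron that can rest on only one face.

Domokos, Kov\'acs, L\'angi, Reg\H{o}s, and Varga~\cite{DKLRV} define the
\emph{mechanical complexity} of $P$ as the number of its faces, edges, and
vertices minus the number of its equilibria, so the balanced polyhedra are
those of complexity zero. They proved that if some convex polyhedron has $f$
faces and $v$ vertices, then so does a balanced one. They asked whether the
whole combinatorial class can be prescribed.

There is a natural place to look. A \emph{Koebe polyhedron} is a convex
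polyhedron each of whose edges $e$ is tangent to the unit sphere $S^2$ at an
interior point $u_e$ of the edge. By a version of the circle packing theorem,
every combinatorial class contains a Koebe polyhedron, unique up to the
projective automorphisms of the unit ball $\bB \subset \R^3$, see
\cites{BS,Schramm,Springborn}. A Koebe polyhedron that has the origin in its
interior is balanced with respect to the origin~\cite{DKLRV}. It would
therefore suffice to find in each class a Koebe polyhedron that is
\emph{centered}, meaning that $c(P)=0$. Springborn~\cite{Springborn} showed
that the barycenter of the points $u_e$ can be moved to the origin.
L\'angi~\cite{Langi} did the same for many other centers, among them the
centers of mass of the $k$-skeleton for $k=0,1,2$, and he posed the case of
the solid as an open problem. To our knowledge both questions have remained
open. We answer the first in the affirmative.

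\begin{thm} \label{thm:balanced}
Every combinatorial class of convex polyhedra contains a balanced polyhedron.
Given $\delta > 0$, it can be chosen to be a Koebe polyhedron with
$\snorm{c(P)} < \delta$.
\end{thm}

By Steinitz's theorem, every $3$-connected planar graph is thus the graph of a
balanced polyhedron. The answer to the second question is negative, so
$\delta$ cannot be dispensed with.

\begin{thm} \label{thm:centered}
\leavevmode
\begin{enumerate}[(i)]
\item
For $n \geq 4$, the combinatorial class of the pyramid over an $n$-gon
contains no centered Koebe polyhedron.
\item
Every combinatorial class of simple polyhedra contains a centered Koebe
polyhedron.
\end{enumerate}
\end{thm}

Our approach comes from several complex variables. To normalize a rational
proper map of complex balls, Lebl~\cite{Lebl} divides the Hermitian form of
the map by the power of $1-\snorm{z}^2$ that has the same factor of
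automorphy. The quotient, which he calls the $\Lambda$-function, transforms
by composition, so its derivatives need only be computed at the origin. Its
critical points are exactly the points that give the desired normalization
when moved to the origin, and a mountain pass argument shows there is only
one. We follow this plan in the real ball. For a Koebe polyhedron $P$, let
\begin{equation}
\Omega = \Omega_P = \{ x \in \bB : x \cdot y < 1 \text{ for all } y \in P \},
\qquad
R = \Omega \cap P ,
\end{equation}
and define $\Lambda \colon \Omega \to \R$ by
\begin{equation} \label{eq:Lambda}
\Lambda(x) = \Lambda_P(x) =
\bigl(1-\snorm{x}^2\bigr)^2 \int_P \frac{dy}{(1-x \cdot y)^4} .
\end{equation}
The integral is, up to a constant, the characteristic function of a convex
cone~\cite{Vinberg}. Izmestiev~\cite{Izmestiev} used such volumes of
projective images to match the centroids of two convex bodies, one contained
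in the other. Here neither $P$ nor $\bB$ contains the other.
L\'angi~\cite{Langi} works with vector fields on the same domain $\Omega$.

Call a projective automorphism $\psi \in \Aut(\bB)$ \emph{admissible} if it
sends no point of $P$ to infinity. The \emph{horospheres} at $u_e$ are the
level sets in $\bB$ of
\begin{equation}
h_e(x) = \frac{\sqrt{1-\snorm{x}^2}}{1-x \cdot u_e} .
\end{equation}

\begin{thm} \label{thm:Lambda}
Suppose $P$ is a Koebe polyhedron and $\Lambda$ is as in \eqref{eq:Lambda}.
\begin{enumerate}[(i)]
\item
If $\psi \in \Aut(\bB)$ is admissible, then
$\Lambda_{\psi(P)} \circ \psi = \Lambda_P$.
\item
If $x \in \Omega$ and $\psi \in \Aut(\bB)$ takes $x$ to $0$, then $\psi$ is
admissible, and $\psi(P)$ is centered if and only if $x$ is a critical point
of $\Lambda$.
\item
For every $t$, the set
$\{ x \in R : \Lambda(x) \leq t \text{ and } h_e(x) \leq t \text{ for all } e \}$
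is compact.
\item
Fix an edge $e$. For all large $t$, the restriction of $\Lambda$ to the
horosphere $\{ h_e = t \}$ has exactly one critical point in $R$. If
$\psi_t \in \Aut(\bB)$ takes this point to $0$, then
$\snorm{c(\psi_t(P))} = O(t^{-2})$.
\end{enumerate}
\end{thm}

Unlike Lebl's function, ours is not an exhaustion function, and item (iii)
says that on $R$ it can fail to be one only at the points $u_e$. Item (iv)
shows that each of these points acts as a critical point at infinity, and
Theorem~\ref{thm:balanced} follows from it by comparing two rates. The
polyhedra $\psi_t(P)$ degenerate, but their smallest features have size of
order at least $t^{-1}$, while the center of mass misses the origin by only
$O(t^{-2})$.

For true critical points we use a mountain pass argument. In
section~\ref{section:exist} we attach an explicit number $\beta_e$ to each
edge. We prove that $\Lambda$ has a critical point unless some spanning tree
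of the graph of $P$ contains all the edges with $\beta_e > 3$ and none with
$\beta_e < 3$. We do not determine all the classes that lack a centered Koebe
polyhedron.

The smallest such class can be checked by hand. Let $P$ be the square pyramid
with vertices $(\pm\sqrt{2},0,0)$, $(0,\pm\sqrt{2},0)$, and $(0,0,\sqrt{2})$.
Formula \eqref{eq:pyramid} below gives
\begin{equation}
\Lambda(x) = \frac{4\sqrt{2}}{3} \,
\frac{(1-\snorm{x}^2)^2}{(1-2x_1^2)(1-2x_2^2)(1-\sqrt{2}\,x_3)} .
\end{equation}
At a critical point, $1-x_1^2-x_2^2 = 2\sqrt{2}\,x_3-3x_3^2$, and for $k=1,2$
either $x_k=0$ or $2x_k^2=\snorm{x}^2$. If $x_1=x_2=0$, the first equation
has no real solution. If exactly one of $x_1,x_2$ vanishes, then
$x_3 = 1/\sqrt{2}$ and $\snorm{x}=1$. If neither vanishes, then $x_3=0$ and
again $\snorm{x}=1$. So the only solutions are the eight points $u_e$, which
do not lie in $\bB$.

Finally, Theorem~\ref{thm:balanced} is special to three dimensions. A
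polytope that is balanced with respect to some point has an antiprism by a
theorem of Broadie~\cite{Broadie}, and Dobbins~\cite{Dobbins} constructed a
combinatorial class of $4$-polytopes with no antiprism.

\section{Preliminaries on Koebe polyhedra}

Every $\psi \in \Aut(\bB)$ is given by a Lorentz matrix $M$ via
$M(1,y) = j(y)\bigl(1,\psi(y)\bigr)$, where $j$ is an affine function that is
positive on $\overline{\bB}$. As $M$ preserves the Lorentz form and
$\sabs{\det M}=1$,
\begin{equation} \label{eq:automorphy}
1-\psi(x) \cdot \psi(y) = \frac{1-x \cdot y}{j(x)j(y)} ,
\qquad
\sabs{\det D\psi(y)} = \frac{1}{j(y)^4} .
\end{equation}
In particular,
\begin{equation} \label{eq:j}
j(y) = \frac{1-x \cdot y}{\sqrt{1-\snorm{x}^2}}
\qquad \text{if } \psi(x)=0 .
\end{equation}
The map $\psi$ is admissible for a Koebe polyhedron $P$ when $j>0$ on $P$,
that is, when $\psi^{-1}(0) \in \Omega$. Then $\psi(P)$ is a Koebe polyhedron
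in the same class. The group $\Aut(\bB)$ is transitive on $\bB$, the
stabilizer of $0$ is the orthogonal group, and there is an invariant metric,
the hyperbolic metric, that agrees with the Euclidean one at $0$.

We use the circle packing theorem in the following form, see
\cites{BS,Schramm,Springborn}.

\begin{thm} \label{thm:koebe}
Every combinatorial class of convex polyhedra contains a Koebe polyhedron $P$.
The Koebe polyhedra in this class are exactly the $\psi(P)$, where
$\psi \in \Aut(\bB)$ is admissible.
\end{thm}

From now on $P$ is a Koebe polyhedron. The next facts are standard, and we
include the short proofs.

\begin{lemma} \label{lemma:caps}
\leavevmode
\begin{enumerate}[(i)]
\item
The plane of a face $F$ meets $\overline{\bB}$ in a disc inscribed in $F$.
For an edge $e$ and $y \in P$, we have $u_e \cdot y \leq 1$, with equality
exactly on $e$.
\item
A point of $\overline{\bB}$ lies strictly beyond the plane of at most one face.
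\item
If $x \in \overline{\bB}$, then $x \cdot v > 1$ for at most one vertex $v$.
\item
The closure of $R$ meets $S^2$ only at points $u_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disc in (i) is tangent to the line of each side of $F$, and it lies on the
same side of this line as the other points of tangency. So it lies in $F$.
The two half-planes that are bounded by the line of $e$ and contain a face
therefore meet $\bB$. Apart from that line they lie in
$\{ u_e \cdot y < 1 \}$, and $P$ is contained in their convex hull.

Suppose $x \in \overline{\bB}$ lies beyond the planes of two faces. Join $x$
by a segment to a point of $\bB$ interior to $P$. By (i), the segment passes
through the relative interiors of both faces. But a ray from an interior
point meets $\partial P$ only once. This proves (ii).

The vertices of a convex polyhedron that lie in an open half-space span a
connected subgraph. If (iii) failed, we would have $x \cdot y > 1$ along a
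whole edge $e$, whereas $x \cdot u_e \leq 1$.

If $u \in \overline{R} \cap S^2$, then $u \in P$ and the tangent plane of
$S^2$ at $u$ supports $P$. This plane contains no face by (i), and no vertex
lies on $S^2$. So $u$ lies on an edge, and (iv) follows.
\end{proof}

We need coordinates adapted to an edge $e$. Rotate $P$ so that $u_e=(0,0,1)$
and the endpoints of $e$ are $v_\pm = (\pm t_\pm,0,1)$ with $t_\pm > 0$. The
projective map
\begin{equation}
\Pi(y) = (p,w) = \left( \frac{(y_1,y_2)}{1-y_3} , \frac{1+y_3}{1-y_3} \right),
\qquad
\Pi^{-1}(p,w) = \frac{(2p,w-1)}{w+1},
\end{equation}
takes $\bB$ to $\{ w > \snorm{p}^2 \}$, and on $S^2$ its first component $p$
is the stereographic projection. If $\Pi(y)=(p,w)$ and $\Pi(y')=(p',w')$,
then
\begin{equation} \label{eq:Pi}
1-y \cdot y' = \frac{2(w+w'-2p \cdot p')}{(1+w)(1+w')} ,
\qquad
dy = \frac{8 \, dp \, dw}{(1+w)^4} .
\end{equation}
For $a \in \R^2$ and $\lambda > 0$, the affine map
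\begin{equation}
T_{a,\lambda}(p,w) =
\bigl( \lambda(p-a) , \, \lambda^2 (w-2a \cdot p + \snorm{a}^2) \bigr)
\end{equation}
multiplies $w+w'-2p \cdot p'$ by $\lambda^2$ and $dp\,dw$ by $\lambda^4$.

The map $\Pi$ takes the planes $y \cdot v_\pm = 1$ to $p_1 = \pm 1/t_\pm$, and
it takes the planes of the two faces containing $e$ to planes on which $p_2$
is constant. Choose $a$ and $\lambda$ so that
$\Pi_e = T_{a,\lambda} \circ \Pi$ takes these four planes to $p_1 = \pm 1$ and
$p_2 = \pm b$, where $b > 0$. We give $x \in \bB$ the coordinates
$(\xi,h) \in \R^2 \times (0,\infty)$ defined by
\begin{equation}
\Pi_e(x) = \bigl( \xi, \snorm{\xi}^2 + h^2 \bigr) .
\end{equation}
Then $h = \lambda h_e$. These are the usual upper half-space coordinates, in
which the hyperbolic metric is $h^{-2}(\snorm{d\xi}^2+dh^2)$.

The circle inscribed in a face $F$ that does not contain $e$ projects to a
circle in the $p$-plane. Let $z_F$ be its center and $\rho_F$ its radius.
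Let $\sF_\pm$ be the set of faces that contain $v_\pm$ but not $e$, and write
$\Sigma = [-1,1] \times [-b,b]$.

\begin{lemma} \label{lemma:chart}
We have
$\Pi_e(P \setminus e) = \{ (p,w) : \sabs{p_2} \leq b, \ w \geq \phi(p) \}$,
where
\begin{equation}
\phi(p) = \snorm{p}^2 +
\max_{F \not\supset e} \bigl( \rho_F^2 - \snorm{p-z_F}^2 \bigr) .
\end{equation}
The open discs with centers $z_F$ and radii $\rho_F$ are disjoint. Moreover:
\begin{enumerate}[(i)]
\item
If $\pm p_1 \geq 1$ and $\sabs{p_2} \leq b$, then
$\phi(p) = \phi(\pm 1,p_2) + 2(\sabs{p_1}-1)$.
\item
The segment $\{\pm 1\} \times [-b,b]$ is subdivided into diameters of the
circles of the faces in $\sF_\pm$.
\item
On $R$ we have $\sabs{\xi_1} < 1$ and $\sabs{\xi_2} \leq b$. When $h$ is
large, these inequalities define $R$. A sequence in $R$ tends to $u_e$ if and
only if $h \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
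By Lemma~\ref{lemma:caps}(i), $Q = \Pi_e(P \setminus e)$ is an unbounded convex
polyhedron. Its vertices are the images of the vertices other than $v_\pm$,
and its recession cone is spanned by the vectors $(\pm 1,0,2)$, which
correspond to $v_\pm$. If $F \not\supset e$, the plane of $F$ misses $u_e$, so
its image is not vertical. It is then the graph of the affine function
$\snorm{p}^2+\rho_F^2-\snorm{p-z_F}^2$, whose gradient is $2z_F$, and $Q$ lies
above it. This gives the description of $Q$. It also shows that
$F \in \sF_\pm$ exactly when the first coordinate of $z_F$ is $\pm 1$. The
discs are disjoint by Lemma~\ref{lemma:caps}(ii).

Let $(p,w)$ be a vertex of $Q$, the image of $v$. By \eqref{eq:Pi}, the cap
$\{ u \in S^2 : u \cdot v > 1 \}$ projects to a disc with center $p$. The caps
of $v_\pm$ project to the half-planes $\pm p_1 > 1$. The caps are disjoint by
Lemma~\ref{lemma:caps}(iii), so $\sabs{p_1} < 1$. Consequently only faces
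that contain $v_\pm$ reach $\{ \pm p_1 \geq 1 \}$, and (i) follows.

The image of a face $F \in \sF_\pm$ meets the plane $p_1 = \pm 1$ in a segment
that joins its two unbounded edges. The points of tangency $u$ of these edges
satisfy $u \cdot v_\pm = 1$, so they give the endpoints of the segment. The
segment thus projects to a chord that lies on a line through $z_F$, which
proves (ii).

The conditions $x \cdot v_\pm < 1$ say that $\sabs{\xi_1} < 1$. For any other
vertex, the condition $x \cdot v < 1$ reads
$h^2 + \snorm{\xi-p}^2 > \snorm{p}^2-w$. The condition $x \in P$ says that
$\sabs{\xi_2} \leq b$ and $h^2 \geq \rho_F^2-\snorm{\xi-z_F}^2$ for all
$F \not\supset e$. Item (iii) follows.
\end{proof}

Define
\begin{equation} \label{eq:beta}
S_\pm = \sum_{F \in \sF_\pm} \rho_F^3 ,
\qquad
\beta_e = b^2 + \frac{S_+ + S_-}{b} .
\end{equation}

\section{The $\Lambda$-function}

The exponents in \eqref{eq:Lambda} are chosen so that all the factors of
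automorphy cancel. Throughout we write $L = \log \Lambda$.

\begin{lemma} \label{lemma:Lambda1}
If $\psi \in \Aut(\bB)$ is admissible, then
$\psi(\Omega_P) = \Omega_{\psi(P)}$ and
$\Lambda_{\psi(P)} \circ \psi = \Lambda_P$.
\end{lemma}

\begin{proof}
Both claims follow from \eqref{eq:automorphy}. For the second, change
variables:
\begin{equation}
\Lambda_{\psi(P)}\bigl(\psi(x)\bigr)
=
\frac{(1-\snorm{x}^2)^2}{j(x)^4}
\int_P \frac{j(x)^4 j(y)^4}{(1-x \cdot y)^4} \, \frac{dy}{j(y)^4}
= \Lambda_P(x) . \qedhere
\end{equation}
\end{proof}

So $\Lambda(x)$ is the volume of the polyhedron obtained by moving $x$ to the
origin, and it is enough to differentiate at the origin.

\begin{lemma} \label{lemma:Lambda2}
Suppose $x \in \Omega$ and $\psi \in \Aut(\bB)$ takes $x$ to $0$. Then $\psi$
is admissible and
\begin{equation} \label{eq:gradient}
\nabla (L \circ \psi^{-1})(0) = 4 \, c\bigl(\psi(P)\bigr) .
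\end{equation}
In particular, $\psi(P)$ is centered if and only if $x$ is a critical point of
$\Lambda$. At points of $R \cap \partial P$, the hyperbolic gradient of $L$
points strictly into $P$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{eq:j}. By Lemma~\ref{lemma:Lambda1}, we may
assume that $x=0$ and $\psi$ is the identity. Near the origin,
\begin{equation}
\Lambda(z) = \vol(P) + 4 \int_P z \cdot y \, dy + O(\snorm{z}^2) ,
\end{equation}
which gives \eqref{eq:gradient}. If $0 \in \partial P$, the gradient points
toward $c(P)$, an interior point.
\end{proof}

\begin{lemma} \label{lemma:Lambda3}
For every $t$, the set
$\{ x \in R : \Lambda(x) \leq t \text{ and } h_e(x) \leq t \text{ for all } e \}$
is compact.
\end{lemma}

\begin{proof}
Let $x$ be a limit point of the set. By Lemmas \ref{lemma:caps}(iv) and
\ref{lemma:chart}(iii), $x \in \bB$. If $x \notin R$, then $x \cdot v = 1$ for
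a vertex $v$, and $0 \leq 1-x \cdot y \leq \snorm{y-v}$ on $P$. The integral
in \eqref{eq:Lambda} then diverges at $x$, so by Fatou's lemma $\Lambda$ tends
to $+\infty$ at $x$, a contradiction.
\end{proof}

It remains to understand $\Lambda$ near a point $u_e$. We use the coordinates
$(\xi,h)$ of the edge $e$ and set $\epsilon = h^{-2}$.

\begin{prop} \label{prop:expansion}
There is a function $\Phi(\xi,\epsilon)$, real-analytic in a neighborhood of
$\Sigma \times \{0\}$, such that on $R$, for large $h$,
\begin{equation} \label{eq:expansion}
L = \log \frac{8b}{3} - \log (1-\xi_1^2) + \epsilon \, \Phi(\xi,\epsilon) ,
\end{equation}
and
\begin{equation} \label{eq:Phi}
\Phi(\xi,0) = \frac{2}{3}(3-\beta_e) - 2\xi_1^2 - 2\xi_2^2
- \frac{2(S_+-S_-)}{3b} \, \xi_1 .
\end{equation}
\end{prop}

\begin{proof}
Let $Q = \Pi_e(P \setminus e)$ and
$g(p) = \snorm{p-\xi}^2 + \phi(p) - \snorm{p}^2$. By \eqref{eq:Pi},
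\begin{equation}
\Lambda
= 8h^4 \int_Q \frac{dp \, dw}{(h^2+\snorm{\xi}^2-2\xi \cdot p + w)^4}
= \frac{8h^4}{3} \int_{\R \times [-b,b]} \frac{dp}{(h^2+g(p))^3} .
\end{equation}
The first equality is computed with $\Pi$ in place of $\Pi_e$, but the middle
expression is unchanged by $T_{a,\lambda}$. By Lemma~\ref{lemma:chart}(i), on
$\{ \pm p_1 \geq 1 \}$ the function $g$ is affine in $\sabs{p_1}$ with slope
$2(1 \mp \xi_1)$. Integrating in $p_1$ over these two regions, we find that
$N = \frac{3}{8b}(1-\xi_1^2)\Lambda$ equals
\begin{equation}
N =
\sum_{\pm} \frac{1 \pm \xi_1}{4b}
\int_{-b}^b \frac{ds}{(1+\epsilon g(\pm 1,s))^2}
+
\frac{\epsilon (1-\xi_1^2)}{b} \int_\Sigma \frac{dp}{(1+\epsilon g(p))^3} .
\end{equation}
The right-hand side is real-analytic in $(\xi,\epsilon)$ near
$\Sigma \times \{0\}$, and it equals $1$ when $\epsilon=0$. Hence
\eqref{eq:expansion} holds with $\Phi = \epsilon^{-1} \log N$, and
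\begin{equation}
\Phi(\xi,0) = 4(1-\xi_1^2)
- \sum_\pm \frac{1 \pm \xi_1}{2b} \int_{-b}^b g(\pm 1,s) \, ds .
\end{equation}
On the diameter that belongs to $F \in \sF_\pm$, we have
$\phi(p)-\snorm{p}^2 = \rho_F^2-\snorm{p-z_F}^2$, whose integral over this
diameter is $\frac{4}{3}\rho_F^3$. By Lemma~\ref{lemma:chart}(ii),
\begin{equation}
\int_{-b}^b g(\pm 1,s) \, ds
= 2b(1 \mp \xi_1)^2 + 2b\xi_2^2 + \frac{2}{3} b^3 + \frac{4}{3} S_\pm .
\end{equation}
Substituting gives \eqref{eq:Phi}.
\end{proof}

\begin{lemma} \label{lemma:Lambda4}
For all large $h$, the function $\xi \mapsto L(\xi,h)$ has exactly one critical
point $\xi(\epsilon)$ in $R$. There is a function $m(\epsilon)$, real-analytic
near $0$, with $m'(0) = \frac{2}{3}(3-\beta_e)$ and
\begin{equation} \label{eq:Lh}
h \, \frac{\partial L}{\partial h}\bigl(\xi(\epsilon),h\bigr)
= -2 \epsilon \, m'(\epsilon) .
\end{equation}
If $\psi \in \Aut(\bB)$ takes the point $(\xi(\epsilon),h)$ to $0$, then
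$\snorm{c(\psi(P))} = O(h^{-2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:expansion}, the critical points are the zeros of
\begin{equation}
G(\xi,\epsilon) =
\left( 2\xi_1 + \epsilon (1-\xi_1^2) \frac{\partial \Phi}{\partial \xi_1} , \
\frac{\partial \Phi}{\partial \xi_2} \right) .
\end{equation}
This map is real-analytic near $\Sigma \times \{0\}$, and
$G(\xi,0) = (2\xi_1,-4\xi_2)$. By the compactness of $\Sigma$ and the implicit
function theorem, for small $\epsilon$ it has exactly one zero $\xi(\epsilon)$
in $\Sigma$. This zero is real-analytic in $\epsilon$, and $\xi(0)=0$. Let
$m(\epsilon)$ be the right-hand side of \eqref{eq:expansion} at
$\xi = \xi(\epsilon)$. Then $m'(0) = \Phi(0,0)$, and \eqref{eq:Lh} follows
from the chain rule, because $\nabla_\xi L$ vanishes at $\xi(\epsilon)$.

Up to an orthogonal map,
\begin{equation} \label{eq:psi}
\psi = \Pi^{-1} \circ T_{\xi(\epsilon),1/h} \circ \Pi_e .
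\end{equation}
This automorphism takes the point with coordinates
$(\xi(\epsilon)+h\xi', hh')$ to $\Pi^{-1}(\xi',\snorm{\xi'}^2+h'^2)$. As a
function of $(\xi',h')$, the last expression vanishes at $(0,1)$, and its
derivative there is the identity. So \eqref{eq:gradient} gives
\begin{equation}
4 \, c\bigl(\psi(P)\bigr)
= h \left( \nabla_\xi L, \frac{\partial L}{\partial h} \right)
= \bigl( 0,0,-2\epsilon \, m'(\epsilon) \bigr) . \qedhere
\end{equation}
\end{proof}

Since $h$ is a constant multiple of $h_e$, Lemmas \ref{lemma:Lambda1},
\ref{lemma:Lambda2}, \ref{lemma:Lambda3}, and \ref{lemma:Lambda4} together
prove Theorem~\ref{thm:Lambda}.

\section{Balancing the polyhedron}

We need a quantitative form of the observation in \cite{DKLRV} that a Koebe
polyhedron is balanced with respect to the origin. Let $d(P)$ be the least
distance between two of the points $u_e$.

\begin{lemma} \label{lemma:near}
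Suppose $P$ is a Koebe polyhedron and $o$ is an interior point of $P$ with
$\snorm{o} < d(P)/2$. Then $P$ is balanced with respect to $o$.
\end{lemma}

\begin{proof}
The orthogonal projection of $0$ to the plane of a face $F$ is the center of
the inscribed circle. This circle passes through at least two points of
tangency, so its radius is at least $d(P)/2$. Projections do not increase
distances, so the projection $q_F$ of $o$ lies in the relative interior of
$F$. It is a nondegenerate equilibrium.

The projection of $0$ to the line of an edge $e$ is $u_e$. If $v$ is an
endpoint of $e$ and $e'$ is another edge at $v$, then
$\snorm{v-u_e} = \snorm{v-u_{e'}}$, so this length is at least $d(P)/2$. Thus
the projection $q_e$ of $o$ lies in the relative interior of $e$. Let $F$ and
$F'$ be the faces containing $e$. Every $y \in P$ can be written as
\begin{equation}
y = q_e + \ell + s (q_F-q_e) + s' (q_{F'}-q_e) ,
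\end{equation}
where $\ell$ is parallel to $e$ and $s,s' \geq 0$. Then
\begin{equation}
(o-q_e) \cdot (y-q_e) = s \snorm{q_F-q_e}^2 + s' \snorm{q_{F'}-q_e}^2 \geq 0 ,
\end{equation}
with equality only on $e$. So $q_e$ is a nondegenerate equilibrium.

Finally, if $v$ is a vertex and $y \in P$, then $y-v$ is a nonnegative
combination of the vectors $q_e-v$, where $e$ runs over the edges at $v$. As
$(o-v) \cdot (q_e-v) = \snorm{q_e-v}^2 > 0$, the vertex $v$ is a nondegenerate
equilibrium too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
By Theorem~\ref{thm:koebe}, the class contains a Koebe polyhedron $P$. Fix an
edge $e$. For large $h$, let $\psi$ be the automorphism \eqref{eq:psi} and let
$P_h = \psi(P)$. It is a Koebe polyhedron in the same class, and
$\snorm{c(P_h)} = O(h^{-2})$ by Lemma~\ref{lemma:Lambda4}.

Under $\Pi_e$, the points of tangency of $P$ other than $u_e$ have distinct
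first components $p^{(1)},\ldots,p^{(k)} \in \R^2$, independent of $h$. The
points of tangency of $P_h$ are the north pole and the inverse stereographic
images of the points $(p^{(i)}-\xi(\epsilon))/h$. These images tend to the
south pole, and the stereographic projection is bi-Lipschitz near that pole.
Hence $d(P_h) \geq C/h$ for some $C>0$ and all large $h$.

For large $h$ we therefore have
$\snorm{c(P_h)} < \min \{ \delta, d(P_h)/2 \}$, and Lemma~\ref{lemma:near}
with $o = c(P_h)$ says that $P_h$ is balanced.
\end{proof}

\section{Existence of centered polyhedra} \label{section:exist}

By Theorem~\ref{thm:koebe} and Lemma~\ref{lemma:Lambda2}, the class of $P$
contains a centered Koebe polyhedron if and only if $\Lambda$ has a critical
point in $\Omega$. The function $\Lambda$ is large near the planes
$x \cdot v = 1$, one for each vertex, so we expect mountain passes between
them. A pass may escape to one of the points $u_e$, and the number $\beta_e$
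of \eqref{eq:beta} governs whether it can.

\begin{prop} \label{prop:tree}
Suppose $\Lambda$ has no critical point in $\Omega$. Then the graph of $P$ has
a spanning tree that contains every edge with $\beta_e > 3$ and no edge with
$\beta_e < 3$.
\end{prop}

\begin{proof}
For each edge, the function $m'$ of Lemma~\ref{lemma:Lambda4} is not
identically zero, as otherwise the points $(\xi(\epsilon),h)$ would be
critical. Being real-analytic, it has a constant sign for small
$\epsilon > 0$. Call $e$ \emph{rising} if $\partial L/\partial h > 0$ at these
points for large $h$, and \emph{falling} if $\partial L/\partial h < 0$. By
\eqref{eq:Lh}, an edge with $\beta_e > 3$ is rising and an edge with
$\beta_e < 3$ is falling. We will show that the rising edges connect all the
vertices, and that the falling edges connect all the faces in the dual graph.
There are then at least $V-1$ rising edges and at least $f-1$ falling ones,
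where $V$ and $f$ are the numbers of vertices and faces. By Euler's formula
there are $V+f-2$ edges in all, so the rising edges form a spanning tree.

Let $C_e = \{ x \in R : h_e(x) > t_0 \}$. Take $t_0$ so large that the
horoballs $\{ h_e \geq t_0/2 \}$ are disjoint, and that within each of them
all the statements above about large $h$ apply and the only faces met are the
two containing $e$. As the horoballs shrink to the points $u_e$, we may also
assume, by Lemma~\ref{lemma:caps}(i), that for $x \in C_e$ only endpoints of
$e$ can maximize $x \cdot v$ among the vertices.

We modify the hyperbolic gradient of $L$, which near $u_e$ is
$h^2(\nabla_\xi L, \partial L/\partial h)$. On $\{ h_e \geq t_0 \}$, replace
$\partial L/\partial h$ by $\max \{ \partial L/\partial h, 0 \}$ if $e$ is
rising and by $\min \{ \partial L/\partial h, 0 \}$ if $e$ is falling.
Interpolate with a cutoff function on $\{ t_0/2 \leq h_e \leq t_0 \}$. We
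obtain a locally Lipschitz vector field $Z$ on $\Omega$ with the following
properties.
\begin{enumerate}[(a)]
\item
$ZL > 0$ on $R$. Indeed, in the horoballs $\nabla_\xi L$ vanishes on $R$ only
at the points $(\xi(\epsilon),h)$, and there the field is unchanged.
\item
$Z$ points strictly into $P$ along $R \cap \partial P$. This follows from
Lemma~\ref{lemma:Lambda2}, as $\partial/\partial h$ is tangent to the faces
$\xi_2 = \pm b$.
\item
On $C_e$, we have $Zh_e \geq 0$ if $e$ is rising and $Zh_e \leq 0$ if $e$ is
falling.
\end{enumerate}
By (a), no forward or backward trajectory stays in a compact subset of $R$.

Let $X$ be the set of $x \in R$ at which two vertices maximize $x \cdot v$. We
claim that $T = \sup_X L$ is finite. In $C_e$, the set $X$ lies in the plane
$x \cdot (v_+-v_-) = 0$, on which $\xi_1$ is a constant in $(-1,1)$. So $L$ is
bounded on $X \cap C_e$ by \eqref{eq:expansion}. If $L$ were unbounded on the
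rest of $X$, there would be a limit point $x \in \bB$ with $x \cdot v = 1$ for
two vertices. A slightly larger multiple of $x$ would then contradict
Lemma~\ref{lemma:caps}(iii). The claim is proved. Hence
$\{ x \in R : L > T \}$ is the disjoint union of the relatively open sets
$U_v$ on which $v$ is the maximizing vertex. Letting $\xi_1 \to \pm 1$ in
\eqref{eq:expansion} shows that no $U_v$ is empty. Also, $U_v$ meets $C_e$
only if $v$ is an endpoint of $e$.

Suppose the vertices split into nonempty sets $A$ and $B$ that no rising edge
joins. Let $O_A$ be the union of the $U_v$ for $v \in A$ and of the $C_e$ for
the rising edges with endpoints in $A$, and define $O_B$ likewise. These sets
are disjoint, nonempty, and open in $R$. By (b), forward trajectories stay in
$R$. By (a) and (c), a trajectory that enters $O_A \cup O_B$ stays there, and
being connected, it stays in one of the two sets. Along a forward trajectory
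that never enters, $L \leq T$, and all the $h_e$ are bounded, for falling edges
by (c). By Lemma~\ref{lemma:Lambda3} it stays in a compact subset of $R$,
which is impossible. So the points whose trajectories enter $O_A$ and those
whose trajectories enter $O_B$ split $R$ into two nonempty relatively open
sets. But $R$ is convex.

Now suppose the faces split into nonempty sets $A$ and $B$ such that the two
faces at each falling edge belong to the same set. Follow the trajectory of
$-Z$ from a point of $R$ until it first reaches $\partial P$. If it does, then
it crosses a face transversally at a relative interior point, and we label the
initial point $A$ or $B$ according to that face. If it does not, then it
enters $C_e$ for some falling edge $e$, since otherwise (a), (c), and
Lemma~\ref{lemma:Lambda3} would confine it to a compact set. In that case we
use the label of the faces containing $e$. By (c), a trajectory that enters
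such a $C_e$ remains there until it reaches one of these two faces, if it ever
does. The label is thus well defined, and it is locally constant by the
continuous dependence of trajectories on the initial point. Every face meets
$R$ by Lemma~\ref{lemma:chart}(iii), so both labels occur. This again
contradicts the connectedness of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}(ii)]
The regular tetrahedron is centered, so let $P$ be a simple Koebe polyhedron
that is not a tetrahedron. For an edge $e$, each set $\sF_\pm$ consists of one
face $F_\pm$. By Lemma~\ref{lemma:chart}(ii), its circle has center
$(\pm 1,0)$ and radius $b$, so $\beta_e = 3b^2$. The two open discs are
disjoint, so $b \leq 1$. If $b=1$, then $F_+$ and $F_-$ have a common point on
$S^2$, and hence a common edge. Thus $\beta_e < 3$ unless $F_+$ and $F_-$ are
adjacent.

Suppose $\Lambda$ has no critical point. By Proposition~\ref{prop:tree}, there
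is a spanning tree for each of whose edges $F_+$ and $F_-$ are adjacent. For
any one of these edges, $F_+$, $F_-$, and the two faces containing the edge
form a complete subgraph of the dual graph. The dual graph is a triangulation
of the sphere with more than four vertices. So one of the four triangles of
this subgraph is separating: it has vertices on both sides. The three edges of
$P$ dual to its sides disconnect the graph of $P$, so one of them belongs to
the tree. For that edge, $F_+$ and $F_-$ lie strictly on opposite sides of the
separating triangle, and so they are not adjacent. This is a contradiction.
\end{proof}

\section{Pyramids} \label{section:pyramids}

Fix $n \geq 4$ and write $\kappa = \cos (\pi/n)$ and $\sigma = \sin (\pi/n)$.
Let $K$ be the regular polygon in the plane $y_3=0$ with vertices
$v_k = \kappa^{-1} (\cos \frac{2\pi k}{n}, \sin \frac{2\pi k}{n})$, and let $P$
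be the pyramid over $K$ with apex $(0,0,1/\sigma)$. It is a Koebe polyhedron.
Write $x = (x',x_3)$ with $x' = (r\cos\theta,r\sin\theta)$.

\begin{lemma} \label{lemma:pyramid}
For this pyramid,
\begin{equation} \label{eq:pyramid}
\Lambda(x) = \frac{\sigma (1-\snorm{x}^2)^2 \, S}{3(\sigma-x_3)(1-r^2)} ,
\qquad \text{where} \quad
S = \sum_{k=1}^n \frac{1}{\kappa - r \cos (\theta - \frac{2\pi k}{n})} .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $P$ by $y = ((1-t)y',t/\sigma)$, where $y' \in K$ and
$0 \leq t \leq 1$. Since
$\int_0^1 (1-t)^2 ((1-t)\alpha+t\gamma)^{-4} \, dt = 1/(3\alpha^3\gamma)$ for
$\alpha,\gamma > 0$,
\begin{equation}
\Lambda(x) = \frac{(1-\snorm{x}^2)^2}{3(\sigma-x_3)} \, I ,
\qquad
I = \int_K \frac{dy'}{(1-x' \cdot y')^3} .
\end{equation}
Let $\psi$ be a projective automorphism of the unit disc with $\psi(x')=0$.
Formulas \eqref{eq:automorphy} and \eqref{eq:j} hold in the plane, with
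Jacobian $j^{-3}$, so $(1-r^2)^{3/2} I$ is the area of $\psi(K)$. This polygon
is circumscribed about the unit circle. Its area is therefore the sum of the
tangent lengths
\begin{equation}
\sqrt{\snorm{\psi(v_k)}^2-1}
= \frac{\sqrt{\snorm{v_k}^2-1}}{j(v_k)}
= \frac{\sigma \sqrt{1-r^2}}{\kappa - r \cos (\theta - \frac{2\pi k}{n})} .
\end{equation}
Hence $I = \sigma S/(1-r^2)$.
\end{proof}

A critical point will be forced onto a plane of symmetry, of which there are
two kinds. We need one inequality for each.

\begin{lemma} \label{lemma:monotone}
\leavevmode
\begin{enumerate}[(i)]
\item
If $\theta = \pi/n$, then $(1-r^2)S$ is nonincreasing for $0 < r < 1$.
\item
If $\theta = 0$, then $H = (\kappa^2-r^2)S/(1-r^2)$ is nondecreasing for
$0 < r < \kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $s_k = \kappa^{-1} \cos \frac{(2k-1)\pi}{n}$. Then $s_k \leq 1$,
$\sum s_k = 0$, and $\sum s_k^2 = n/(2\kappa^2) \leq n$. We have
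\begin{equation}
\kappa (1-r^2) S = \sum_{k=1}^n \frac{1-r^2}{1-rs_k}
= n - \sum_{k=1}^n (1-s_k^2) \frac{r^2}{1-rs_k} .
\end{equation}
The $r$-derivative of $r^2/(1-rs)$ is $\gamma(s) = r/(1-rs) + r/(1-rs)^2$,
which is positive and increasing for $s \leq 1$. So
$(1-s^2)\bigl(\gamma(s)-\gamma(-1)\bigr) \geq 0$ for all $s \leq 1$, and
\begin{equation}
\sum_{k=1}^n (1-s_k^2) \gamma(s_k) \geq \gamma(-1) \sum_{k=1}^n (1-s_k^2) \geq 0 .
\end{equation}

For (ii), let $T_n$ be the Chebyshev polynomial. The roots of
$T_n(\zeta) - \cos n\theta$ are the numbers $\cos(\theta-\frac{2\pi k}{n})$, so
for $r>0$ and any $\theta$,
\begin{equation} \label{eq:chebyshev}
S = \frac{T_n'(\kappa/r)}{r \bigl( T_n(\kappa/r) - \cos n\theta \bigr)} .
\end{equation}
Set $\theta=0$, $\kappa/r = \cosh \eta$ with $\eta > 0$, $\tau = \tanh \eta$,
and $a_k = \cot^2 (k\pi/n)$. Then
\begin{equation}
S = \frac{n \coth (n\eta/2)}{\kappa\tau} ,
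\qquad
\kappa^2-r^2 = \kappa^2\tau^2 ,
\qquad
1-r^2 = \sigma^2 (1+a_1\tau^2) .
\end{equation}
As $\tau$ is decreasing in $r$, we must show that
\begin{equation} \label{eq:dH}
\frac{d \log H}{d \log \tau}
= \frac{1-a_1\tau^2}{1+a_1\tau^2}
- \frac{n \sinh \eta \cosh \eta}{\sinh n\eta}
\end{equation}
is nonpositive. Comparing roots and constant terms gives
\begin{equation}
\frac{\sinh n\eta}{n \tau \cosh^n \eta}
= \frac{(1+\tau)^n-(1-\tau)^n}{2n\tau}
= \prod_{1 \leq k < n/2} (1+a_k\tau^2) ,
\end{equation}
and the coefficient of $\tau^2$ shows that
$\sum_{1 \leq k < n/2} a_k = (n-1)(n-2)/6$. By Bernoulli's inequality and the
inequality $\prod (1-t_i) \geq 1-\sum t_i$ for $t_i \in [0,1]$,
\begin{equation}
(1+a_1\tau^2) \, \frac{n \sinh \eta \cosh \eta}{\sinh n\eta}
= \frac{(1-\tau^2)^{(n-2)/2}}{\prod_{2 \leq k < n/2} (1+a_k\tau^2)}
\geq 1 - \left( \frac{n^2-4}{6} - a_1 \right) \tau^2 .
\end{equation}
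So \eqref{eq:dH} is nonpositive provided $a_1 \geq (n^2-4)/12$. For $n=4$ both
sides equal $1$. For $n \geq 5$, the inequality
$\cot^2 t \geq t^{-2} - \frac{2}{3}$ gives
$a_1 \geq \frac{n^2}{10} - \frac{2}{3} \geq \frac{n^2-4}{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}(i)]
By Theorem~\ref{thm:koebe} and Lemma~\ref{lemma:Lambda2}, we must show that
\eqref{eq:pyramid} has no critical point in $\Omega$. Suppose $x$ is one, and
let $D = 1-\snorm{x}^2 > 0$. The derivative in $x_3$ gives
\begin{equation} \label{eq:x3}
D = 4x_3(\sigma-x_3) .
\end{equation}
Hence $0 < x_3 < \sigma$, and
$1-r^2 = 4\sigma x_3 - 3x_3^2 \leq \frac{4}{3}\sigma^2 < 1$, so $r > 0$. By
\eqref{eq:chebyshev}, the derivative in $\theta$ vanishes only if
$\sin n\theta = 0$. By symmetry we may assume $\theta = \pi/n$ or $\theta=0$.
The derivative in $r$ gives
\begin{equation} \label{eq:r}
\frac{1}{S} \frac{\partial S}{\partial r} + \frac{2r}{1-r^2} = \frac{4r}{D} .
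\end{equation}

If $\theta = \pi/n$, then by Lemma~\ref{lemma:monotone}(i) the left-hand side
of \eqref{eq:r} is at most $4r/(1-r^2)$. This is impossible, because
$D = 1-r^2-x_3^2 < 1-r^2$.

If $\theta = 0$, then $r < \kappa$ since $x \in \Omega$. By
Lemma~\ref{lemma:monotone}(ii) the left-hand side of \eqref{eq:r} is at least
$2r/(\kappa^2-r^2)$. This too is impossible, because by \eqref{eq:x3},
\begin{equation}
\kappa^2-r^2 = (3x_3-\sigma)(\sigma-x_3) < 2x_3(\sigma-x_3) = \frac{D}{2} .
\qedhere
\end{equation}
\end{proof}

\end{document}
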